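\documentclass[12pt]{article}

\title{A Tight Bound on Synthesis Depth of Qubit Connectivity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\US}{\mathcal{US}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}

\begin{document}

\maketitle
\begin{abstract}
  We answer a question of Yuan, Allcock and Zhang~\cite{YAZ}, who asked for
  a graph parameter that governs the depth of quantum circuits under
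  connectivity constraints. We define a parameter $\rho(G)$ by a Tutte-type
  condition, and prove that on every connected graph $G$ with
  $n\le N\le 2^{n/64}$ vertices the worst-case depth is $\Theta(4^n/\rho(G))$
  for $n$-qubit unitaries and $\Theta(2^n/\rho(G))$ for $n$-qubit states.
  The constants are absolute, and nothing is assumed about the degrees.

  We also determine the depth of state preparation on every graph of
  bounded degree, with any number of ancillas, in terms of the growth of
  its balls. On complete binary trees and on bounded-degree expanders it is
  $\Theta(n+2^n/N)$, the same as on the complete graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph with $N$ vertices, each holding a qubit.
A \emph{circuit on $G$} is a sequence of layers. A layer consists of
arbitrary one-qubit gates and arbitrary two-qubit gates on edges of $G$, all
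acting on disjoint qubits, and the \emph{depth} is the number of layers. Fix
a set $S$ of $n\ge2$ vertices. The other qubits are ancillas, which start
and must end in the state $\ket0$. We write $\US(G,S)$ for the least depth in
which every unitary on $S$ can be implemented exactly, and $\SP(G,S)$ for
the least depth in which every state on $S$ can be prepared exactly from
$\ket{0^n}$.

A count of parameters shows that $\US(G,S)=\Omega(4^n/N)$ and
$\SP(G,S)=\Omega(2^n/N)$. For the complete graph the answer is known. Sun
et~al.~\cite{STY} and Yuan and Zhang~\cite{YZ23} proved that
$\SP=\Theta(n+2^n/N)$, and recently Yuan, Zi and Zhang~\cite{YZZ} proved that
$\US=\Theta(n+4^n/N)$ (see also \cite{NSY}). Other graphs were studied by
Yuan, Allcock and Zhang~\cite{YAZ}. They showed that $O(4^n)$ gates suffice
on every connected graph, and that the path has $\US=\Theta(4^n/N)$ for
$N\le2^{n/2}$, with similar results for grids. For complete $d$-ary trees
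and for expanders their upper and lower bounds differ by unbounded factors.
They asked whether some simple property of a graph characterizes its effect
on the depth. Two natural candidates give bounds in one direction. The
matching number $\nu$ gives $\US=\Omega(4^n/\nu)$, and Yuan and
Zhang~\cite{YZ25} showed that the routing number is the overhead of
compiling a given circuit to $G$ by inserting swaps.

In this paper we answer the question. For $X\subseteq V$ and $v\notin X$ let
$c_X(v)$ be the number of vertices in the component of $v$ in $G-X$. Call a
function $f:V\to[0,1]$ \emph{admissible} if
\begin{equation}\label{eq:rho}
  \sum_{v\notin X} f(v)\,4^{-c_X(v)}\le |X|
  \qquad\text{for every nonempty } X\subseteq V,
\end{equation}
and let $\rho(G)$ be the maximum of $\sum_v f(v)$ over admissible $f$, so
that $1\le\rho(G)\le N$. We prove that $\US(G,S)=\Theta(4^n/\rho(G))$ and
$\SP(G,S)=\Theta(2^n/\rho(G))$ whenever $N\le2^{n/64}$. This range includes
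the case of no ancillas and that of polynomially many. One may think of
$f(v)$ as the rate at which useful gates are applied at $v$. The condition
reflects that a set of $c$ qubits can absorb only $4^c$ parameters before it
must interact with the outside. Neither of the two candidates above
determines the depth. Indeed, both are $\Theta(N)$ for the path and for the
star with every edge subdivided once, while $\rho=N$ for the former and
$\rho=O(1)$ for the latter.

Some exponential restriction on $N$ is needed, since distant ancillas are
useless. For graphs of bounded degree we also determine $\SP(G,S)$ with no
restriction on $N$. This was known for grids of fixed dimension~\cite{YAZ},
and Zhang, Li and Yuan~\cite{ZLY} reached depth $O(n)$ on a graph built for
the purpose. For the complete binary tree and bounded-degree expanders we
obtain $\Theta(n+2^n/N)$, where the bounds of \cite{YAZ} were
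$O((n^3+2^n/N)\log n)$ and $O(n^3+2^n\log(N)/N)$ respectively.
All logarithms are in base $2$, and all implicit constants are absolute
unless we say otherwise.

\section{Tight Bound on Synthesis Depth of Graphs}\label{sec:main}

We begin with the characterization for general graphs.

\begin{thm}\label{thm:main}
  Let $G$ be a connected graph with $N$ vertices, let $S$ be any set of $n$
  of them, and suppose that $N\le2^{n/64}$. Then
  \[
    \US(G,S)=\Theta\big(4^n/\rho(G)\big)
    \qquad\text{and}\qquad
    \SP(G,S)=\Theta\big(2^n/\rho(G)\big).
  \]
  The lower bounds hold for almost every unitary and almost every state.
\end{thm}

The upper bound rests on two lemmas, proved in Sections~\ref{sec:tree}
and~\ref{sec:circuits}. Let $T$ be a rooted tree, and let $T_u$ be the subtree
consisting of $u$ and its descendants. Given a nonempty set $W$ of vertices,
the \emph{weight} of a set $P$ is $w(P)=|W\cap P|$. We say that $T$
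\emph{supports} $W$ if every vertex $x$ satisfies
\begin{equation}\label{eq:support}
  \sum_{u\text{ child of }x} w(T_u)\,4^{-|T_u|}\le7.
\end{equation}

\begin{lemma}\label{lem:tree}
  Every connected graph $G$ has a rooted spanning tree that supports a set
  $W$ with $|W|\ge\rho(G)/3$.
\end{lemma}

\begin{lemma}\label{lem:circuits}
  Let $T$ be an $N$-vertex tree that supports $W$, and let $U$ be a unitary
  on any $q\ge31\log N$ of its qubits. Then $U\otimes I$ is implemented by a
  circuit on $T$ of depth $O(4^q/|W|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\rho=\rho(G)$. The two lemmas give $\US(G,S)=O(4^n/\rho)$. For
  states we use the Schmidt decomposition, as in \cite{PB}. Split $S$ into
  parts of sizes $\floor{n/2}$ and $\ceil{n/2}$, both at least $31\log N$,
  and write the state as $(U_1\otimes U_2)\sum_i a_i\ket i\ket i$. Prepare
  $\sum_i a_i\ket i$ by a unitary on the first part, copy $i$ to the second
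  part by CNOT gates in depth $O(nN)$, and apply $U_1$ and $U_2$. The depth
  is $O(2^n/\rho+nN)=O(2^n/\rho)$.

  \medskip
  The lower bound refines the parameter count of \cite{SMB}. Let $M=4^n$ for
  unitaries and $M=2^n$ for states, and suppose that depth $D$ suffices for
  a set of targets of positive measure. There are finitely many ways to
  position the gates, so one of them suffices for a set of positive measure.
  Fix it, and regard the $N$-qubit unitary $F$ of the circuit as a smooth
  function of the gates. The target is recovered from $F$ by setting the
  ancillas to zero, and then taking the unitary polar factor, or normalizing
  the first column. This map is smooth on an open set containing all valid
  circuits. By Sard's theorem, the differential of $F$ has rank at least $M$
  at some point.

  At this point give each gate at most $16$ local coordinates, and choose
  $M$ coordinates with linearly independent partial derivatives. Charge each
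  chosen coordinate to one vertex of its gate, and let $b(v)$ be the charge
  of $v$. Then $b(v)\le16D$.

  Let $X$ be nonempty, let $C$ be a component of $G-X$, and let $k_C$ be the
  number of gates between $C$ and $X$. List the gates of the circuit in
  order. These $k_C$ gates split the gates inside $C$ into $k_C+1$ runs, and
  $F$ depends on the gates of a run only through their product, which is a
  unitary on $C$. So each run contains at most $4^{|C|}$ chosen coordinates,
  and
  \[
    \sum_{v\in C}b(v)\le4^{|C|}(k_C+1)+16k_C\le4^{|C|}(5k_C+1).
  \]
  Since $\sum_Ck_C\le D|X|$, we get
  $\sum_{v\notin X}b(v)4^{-c_X(v)}\le5D|X|+N$. Thus $b/(16D+N)$ is
  admissible, and $M\le(16D+N)\rho$. As $N\rho\le N^2\le M/2$, it follows
  that $D\ge M/(32\rho)$.
\end{proof}

The parameter is easy to estimate on the usual families of graphs.

\begin{corollary}\label{cor:families}
  In the setting of Theorem~\ref{thm:main}, $\US(G,S)$ is of order
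  \begin{enumerate}
  \item $4^n/N$ if $G$ is regular, or has bounded degree, or has vertex
    expansion bounded away from zero (the constants depend on these bounds);
  \item $d\,4^n/N$ if $G$ is a complete $d$-ary tree, for any $d\ge2$;
  \item $4^n/\min(N,4^\ell)$ if $G$ is a spider whose legs have $\ell$
    vertices each.
  \end{enumerate}
  The same holds for $\SP(G,S)$ with $2^n$ in place of $4^n$.
\end{corollary}

\begin{proof}
  A component with $c$ vertices contributes at most $c4^{-c}\le1/4$ to
  \eqref{eq:rho}. Hence if $G-X$ always has at most $a|X|$ components, then
  $\rho\ge N\min(1,4/a)$. We may take $a$ to be the maximal degree. If $G$
  has vertex expansion $\alpha$ and $G-X$ has $k$ components, then the
  $\floor{k/2}$ smallest ones show that $\alpha\floor{k/2}\le|X|$, so we may
  take $a=1+2/\alpha$.

  If $G$ is $d$-regular, then a component with $c$ vertices sends
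  $e\ge\max(1,c(d-c+1))\ge d/c$ edges to $X$. It contributes at most
  $c4^{-c}\le1/(4c)\le e/(4d)$, and so $\rho=N$.

  For the $d$-ary tree the degree bound gives $\rho=\Omega(N/d)$. Taking
  $X$ to be the set of internal vertices gives $\rho\le5|X|\le5N/d$.

  For the spider, taking $X$ to be the center gives $\rho\le1+4^\ell$.
  Conversely, let $f=1/2$ on $\floor{4^\ell/\ell}$ legs (on all legs, if
  there are fewer) and $f=0$ elsewhere. Components that are whole legs
  contribute at most $1/2$ in total. There are at most $2|X|$ other
  components, so $f$ is admissible.
\end{proof}

Note that Lemma~\ref{lem:circuits} implements $U\otimes I$. Thus the bound
for unitaries is attained even if the ancillas start in an unknown state
which must be restored.

\section{Construction of the Spanning Tree}\label{sec:tree}

In this section we prove Lemma~\ref{lem:tree}. It is in the spirit of Win's
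theorem \cite{Win}, which derives a spanning tree of small degree from a
bound on the number of components of $G-X$. We use the following known
rounding lemma \cite{BF,KLR}, and recall its proof.

\begin{lemma}\label{lem:round}
  Let $Y_1,\dots,Y_k$ be finitely supported random vectors, whose
  coordinates are nonnegative and always sum to at most $a$, where $a>0$.
  Then there are values $y_i$ of $Y_i$ with $\sum_iy_i\le\sum_i\E Y_i+a$ in
  every coordinate.
\end{lemma}

\begin{proof}
  We gradually change the probabilities $p_{i,y}=\Pr[Y_i=y]$. Suppose that
  $s>0$ of them lie strictly between $0$ and $1$, and that these involve $t$
  indices $i$, so $t<s$. The \emph{excess} of a coordinate $c$ is the sum of
  $(1-p_{i,y})y(c)$ over these $s$ pairs. The excesses sum to at most
  $a(s-t)$, so fewer than $s-t$ coordinates have excess above $a$. We can
  therefore move the $s$ probabilities along a line, preserving these
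  coordinates of $\sum_i\E Y_i$ and the $t$ sums $\sum_yp_{i,y}$, until one
  of them reaches $0$ or $1$. Repeat until $s=0$. A coordinate is unchanged
  until its excess is first at most $a$, and from then on it gains at most
  $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
  Let $f$ be admissible with sum $\rho=\rho(G)$. A \emph{search from $u$} is
  a bijection $\sigma:V\to\{0,\dots,N-1\}$ such that $\sigma(u)=0$ and every
  other vertex has a neighbor with a smaller number. We first find a set $W$
  with $|W|\ge\rho/3$, and a search $\sigma_u$ from each $u\in W$, such that
  \begin{equation}\label{eq:search}
    \sum_{u\in W}4^{-\sigma_u(v)}\le4\qquad\text{for all }v\in V.
  \end{equation}

  Let $p:V\to[0,\infty)$ be arbitrary, and let $\sigma_u$ be a search from
  $u$ that always takes an available vertex of least $p$. Put
  $X_t=\{v:p(v)>t\}$. If $u\notin X_t$, then $\sigma_u$ exhausts the
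  component of $u$ in $G-X_t$ before it enters $X_t$. Hence, for nonempty
  $X_t$,
  \[
    \sum_uf(u)\sum_{v\in X_t}4^{-\sigma_u(v)}
    \le\frac43\Big(|X_t|+\sum_{u\notin X_t}f(u)4^{-c_{X_t}(u)}\Big)
    \le\frac83|X_t|.
  \]
  Integrating over $t\ge0$ gives
  $\sum_vp(v)\sum_uf(u)4^{-\sigma_u(v)}\le\frac83\sum_vp(v)$. By the minimax
  theorem there are random searches $\sigma_u$ with
  $\sum_uf(u)\E4^{-\sigma_u(v)}\le\frac83$ for every $v$.

  Let $Y_u$ be the random vector $(4^{-\sigma_u(v)})_{v\in V}$ with
  probability $f(u)$, and otherwise the unit vector in one extra coordinate
  common to all $u$. Apply Lemma~\ref{lem:round} with $a=4/3$, and let $W$
  be the set of $u$ that receive a search. Then \eqref{eq:search} holds, and
  the extra coordinate shows that $|W|\ge\rho-4/3$. If $W$ is empty, replace
  it by one vertex with any search. Now $|W|\ge\max(1,\rho-4/3)\ge\rho/3$.

  \medskip
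  Next we grow a forest in the manner of Bor\r{u}vka's algorithm, starting
  with no edges. In round $\ell=1,\dots,N-1$, every component $C$ that meets
  $W$ and has exactly $\ell$ vertices picks an edge leaving it, and
  \emph{pays} $w(C)4^{-\ell}$ to the outer endpoint. The picked edges are
  added one by one, omitting those that close a cycle. By induction, at the
  start of round $\ell$ every component meeting $W$ has at least $\ell$
  vertices. So we end with a spanning tree $T$, which we root arbitrarily.

  To pick the edges of round $\ell$, let $C$ choose $u\in W\cap C$ uniformly
  and take the first vertex $x$ of $\sigma_u$ outside $C$. This vertex is
  adjacent to $C$, and $\sigma_u(x)\le\ell$. The expected payment to a given
  vertex $x$ in this round is thus at most
  $4^{-\ell}|\{u\in W:\sigma_u(x)\le\ell\}|$. By Lemma~\ref{lem:round} we can
  fix the choices so that no vertex receives more than this amount plus
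  $\ell4^{-\ell}$. Since $\sum_\ell\ell4^{-\ell}=4/9$, it follows from
  \eqref{eq:search} that each vertex receives at most
  $\frac43\cdot4+\frac49=\frac{52}9$ over all rounds.

  It remains to check \eqref{eq:support}. Let $u$ be a child of $x$, and
  suppose that the edge $xu$ was picked by $C$ and added in round $\ell$.
  \begin{enumerate}
  \item {\bf $u\in C$:} Then $C\subseteq T_u$. With $j=|T_u|-\ell$ we have
    $w(T_u)\le w(C)+j\le4^jw(C)$, because $w(C)\ge1$. So the term of $u$ in
    \eqref{eq:support} is at most the payment of $C$ to $x$.
  \item {\bf $x\in C$:} For a given $x$ this happens at most once for each
    $\ell$. If $w(T_u)>0$, then $T_u$ contains a component from the start of
    round $\ell$ that meets $W$. So $|T_u|\ge\ell$, and the term of $u$ is at
    most $\ell4^{-\ell}$.
  \end{enumerate}
  The sum in \eqref{eq:support} is therefore at most $\frac{52}9+\frac49<7$.
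\end{proof}

\section{Construction of the Circuits}\label{sec:circuits}

In this section we prove Lemma~\ref{lem:circuits}. Fix $T$ and $W$. We split
a unitary into many smaller ones, and share these among disjoint parts of
$T$ in proportion to their weights. This is done recursively. The recursion
has unbounded depth, so a level can only afford to lose a factor close
to~$1$.

We start with three identities that ignore connectivity. We use freely that
a one-qubit gate with $k$ controls is a product of $O(k^2)$ gates, with no
ancillas \cite{Bar}. Given an address register $A$ of $k$ qubits and a
register $Y$ of $m$ qubits, a \emph{multiplexor} is a unitary
$\sum_a\ket a\bra a\otimes U_a$. Its \emph{blocks} are those $U_a$ that
differ from $I$.

\begin{enumerate}
\item[(I)] \emph{For $q\ge p\ge1$, a unitary on $q$ qubits is a product of
  $4^{q-p}$ unitaries on any prescribed $p$ qubits, and $O(2^p)$ further
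  gates for each of them.}

  The quantum Shannon decomposition \cite{SBM} writes a $j$-qubit unitary as
  a product of four $(j-1)$-qubit unitaries and $O(2^j)$ gates. Iterate it,
  and use $O(p)$ swaps to move each factor to the prescribed qubits.

\item[(II)] \emph{A unitary on $A\cup Y$ is a product of $3^k$ multiplexors,
  with at most $4^k$ blocks in total, and fewer than $3^k$ Hadamard gates.}

  The block-$ZXZ$ decomposition \cite{FR,DD} writes any unitary on qubits as
  $(U_1\oplus U_2)H(I\oplus U_3)H(I\oplus U_4)$, where the $U_i$ are unitaries
  of half the dimension and $H$ is the Hadamard gate on the first qubit.
  Apply it to all $h$ blocks of a multiplexor at once, using $H^2=I$ at the
  other addresses. This gives two Hadamard gates and three multiplexors with
  one more address qubit and at most $4h$ blocks in total. Iterate $k$ times.

\item[(III)] \emph{Let $Z_1,\dots,Z_J$ be further $m$-qubit registers, in an
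  arbitrary state. A multiplexor with at most $h_1+\dots+h_J$ blocks equals
  $\Pi M_1\cdots M_J\Pi$, where $\Pi$ has $J\,\poly(k+m)$ gates, and $M_j$ is
  an alternating product of at most $h_j+1$ jobs and $h_j$ calls.}

  Here a \emph{job} is a unitary on $Z_j$ alone, and a \emph{call} is a
  diagonal unitary on $Z_j$ controlled on one value of $A$. Split the
  addresses into $J$ intervals, the $j$th containing at most $h_j$ blocks.
  Let $\Pi$ swap $Y$ with $Z_j$ when the address is in the $j$th interval
  (compare \cite{LKS}). The gate count holds since an interval is a disjoint
  union of at most $2k$ subcubes. Let $M_j$ apply $U_a$ to $Z_j$, controlled
  on $A=a$, for each block $U_a$ in the $j$th interval. Write
  $U_a=V_a\Lambda_aV_a^{-1}$ with $\Lambda_a$ diagonal. Only $\Lambda_a$
  needs the control, and neighboring uncontrolled factors merge into one
  job. Note that jobs and calls with different $j$ commute, and that a call
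  is a product of $2^m\poly(k+m)$ gates.
\end{enumerate}

Next we organize the tree, using the standard heavy path decomposition. For
every vertex $x$ with children, choose a child with a largest subtree. The
edges to the chosen children partition $T$ into \emph{heavy paths}, each
ending at a leaf. The subtrees of the other children of $x$ are the
\emph{branches at $x$}. Consider the branches at $x$ with a given size $\ell$
and a given positive weight. As long as at least $2\ell^2$ of them remain,
remove $\ell^2$ and call their union a \emph{bundle} of \emph{order} $\ell$
with \emph{hub} $x$. A bundle thus has $\ell^3$ vertices. The remaining
branches of positive weight are \emph{loose}.

Many bundles may share a hub, so we leave some freedom in the timing of the
gates that pass through it. A \emph{schedule of length $t$} on a vertex set
$P$ is a collection of gates on qubits of $P$, each with a nonempty set of
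time slots in $\{1,\dots,t\}$, called its \emph{window}. The gates are of two
kinds.
\begin{itemize}
\item A \emph{direct} gate acts on a vertex or an edge of $T$, and its window
  is one slot.
\item A \emph{relayed} gate belongs to a bundle $B\subseteq P$, and acts on
  the roots of two of its branches. Its window has at least
  $4^\ell/(100\,w(B))$ slots, where $\ell$ is the order of $B$.
\end{itemize}
Gates that share a qubit, or belong to the same bundle, must have disjoint
windows. The schedule \emph{implements} $U$ if, for every choice of one slot
from each window, the product of the gates in order of time is $U$.

\begin{lemma}\label{lem:schedule}
  If a schedule of length $t$ implements $U$, then so does a circuit on $T$
  of depth $O(t)$.
\end{lemma}

\begin{proof}
  Put each relayed gate in a uniformly random slot of its window. By
  \eqref{eq:support}, the expected number of relayed gates with a given hub
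  in a given slot is at most $700$. By Lemma~\ref{lem:round} there is a choice
  for which all these numbers are at most $701$. A relayed gate is performed
  in three layers, by swapping one of its qubits into the hub and back.
  Counting the hub, each gate occupies at most three vertices, and in one
  slot each vertex is occupied by at most $702$ gates. As in \cite{AS}, we
  greedily color the gates of a slot with $O(1)$ colors, so that gates of one
  color occupy disjoint sets, and perform the colors in turn.
\end{proof}

This lemma is applied only once, at the end. Say that a set $P$ of positive
weight is \emph{$(\kappa,q)$-fast} if for every unitary $U$ on $q$ qubits of
$P$, some schedule on $P$ of length at most $\kappa4^q/w(P)$ implements
$U\otimes I$. We always take $\kappa\ge1$, and ``large'' means larger than an
absolute constant. The next two lemmas give two ways to combine fast sets.

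\begin{lemma}\label{lem:bundle}
  Let $B$ be a bundle of large order $\ell$ whose branches are
  $(\kappa,\ell)$-fast. Then $B$ is $((1+O(\ell^{-2}))\kappa,q)$-fast for
  $3\ell\le q\le\ell^3$.
\end{lemma}

\begin{proof}
  Let $K=\ell^2$, $J=K-3$ and $k=2\ell-2$. Two branches $F_1,F_2$ hold $A$,
  each with $\ell-1$ address qubits and one spare qubit. A third branch is
  $Y$, and the others are $Z_1,\dots,Z_J$.

  We first show that a call needs only $48$ relayed gates. Let $F_3=Z_j$. We
  claim that for $i\le3$ a diagonal unitary $\Lambda$ on $F_i$, controlled on
  given values of the address qubits in $F_1,\dots,F_{i-1}$, is a product of
  $c_i$ relayed gates of $B$ and $2^\ell\poly(\ell)$ direct gates in
  $F_1,\dots,F_i$. Here $c_1=0$ and $c_i=5c_{i-1}+8$, so $c_3=48$. The case
  $i=1$ is clear. For $i>1$ we pair up the diagonal entries, as in
  \cite{Rad}. Index the basis of $F_i$ by $y\in\mathbb Z/2^\ell\mathbb Z$. If
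  $\zeta$ is a $2^\ell$th root of $\det\Lambda$, then the entries of
  $\Lambda$ can be written as $\zeta\alpha_y/\alpha_{y-1}$ with
  $|\alpha_y|=1$. For $e=0,1$ let $E_e$ be diagonal with entry $\alpha_y$
  when $y\equiv e\pmod2$ and $1$ otherwise, and let $\mathsf X_e$ exchange $y$
  and $y+1$ for all $y\equiv e\pmod 2$. Then
  \[
    \Lambda=\zeta\cdot E_0\mathsf X_0E_0^{-1}\mathsf X_0
    \cdot E_1\mathsf X_1E_1^{-1}\mathsf X_1 .
  \]
  Now $\mathsf X_0$ is a NOT gate, and $\mathsf X_1$ is its conjugate by
  $y\mapsto y+1$, which takes $\poly(\ell)$ gates. So it is enough to control
  the phase $\zeta$ and four NOT gates. The controlled phase is an instance
  of the claim for $i-1$. So is each controlled NOT, after we swap its target
  with the spare qubit of $F_{i-1}$ and conjugate by a Hadamard gate. This
  swap and its reversal take two relayed gates, and the claim follows.

  Let $\omega=w(B)/K$, so that $1\le\omega\le\ell$, and put
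  \[
    t=\ceil{\kappa4^\ell/\omega},\qquad s=\floor{t/K},\qquad d=\floor{s/50}.
  \]
  Give every relayed gate of $B$ a window of $d$ consecutive slots. This is
  allowed since $d\ge t/(100K)\ge4^\ell/(100\,w(B))$. A job fits in $t$ slots.
  As $s\ge\floor{4^\ell/\ell^3}$, a call fits in $s$ slots, and so does a
  single gate on any two qubits of $B$.

  For a multiplexor with $h$ blocks use (III) with $h_j=\ceil{h/J}$. The
  branch $Z_j$ waits for $(j-1)s$ slots, and then alternates between $t$
  slots for a job and $s$ slots for a call. Since $Js\le t$, no two calls
  overlap. Including $\Pi$, the multiplexor takes at most
  $h(t+s)/J+\poly(\ell)\,t$ slots. Let $p=k+\ell=3\ell-2$. By (II), a unitary
  on $A\cup Y$, together with the $O(2^p)$ gates that accompany it in (I),
  takes at most
  \[
    \frac{4^k(t+s)}{J}+3^k\poly(\ell)\,t+O(2^ps)
    =\big(1+O(\ell^{-2})\big)\frac{4^kt}{K}
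    =\big(1+O(\ell^{-2})\big)\frac{\kappa4^p}{w(B)}
  \]
  slots. The lemma follows from (I).
\end{proof}

\begin{lemma}\label{lem:merge}
  Let $P$ be a connected subset of $T$ of positive weight and large size $L$,
  and let $5\log L\le m\le\log^2L$. Suppose that $P$ contains disjoint
  $(\kappa,m)$-fast sets, each of size between $m$ and $\sqrt L$, with total
  weight at least $(1-\varepsilon)w(P)$, where $0\le\varepsilon\le1/2$. Then
  $P$ is $((1+O(\varepsilon+L^{-1/3}))\kappa,q)$-fast for all $q\ge2m$.
\end{lemma}

\begin{proof}
  Choose disjoint $m$-qubit registers $A,Y\subseteq P$ at random. Each of the
  given sets meets them with probability at most $2m/\sqrt L\le L^{-1/3}$. So
  we can fix $A$ and $Y$ such that the sets $C_1,\dots,C_J$ avoiding them
  have total weight $w'\ge(1-L^{-1/3})(1-\varepsilon)w(P)$. Choose $m$-qubit
  registers $Z_j\subseteq C_j$.

  For a multiplexor with $h$ blocks use (III) with
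  $h_j=\ceil{h\,w(C_j)/w'}$. Let the sets $C_j$ work in parallel, each running
  its jobs one after another. This takes at most $\kappa4^m(h/w'+2)$ slots.
  Whenever a call is due between two jobs of $C_j$, insert new slots at that
  moment, which lie in none of the existing windows, and perform the call in
  them by direct gates. A gate on any two qubits of $P$ costs at most $2L$
  direct gates, so a call takes at most $2^mL^2$ slots. Its swaps may pass
  through other sets in the middle of their jobs. However, the call as a
  whole acts only on $A\cup Z_j$, and so commutes with all their gates. Hence
  the schedule implements $M_1\cdots M_J$. The two copies of $\Pi$ and a
  Hadamard gate take at most $L^3$ more slots.

  By (II), a unitary on $A\cup Y$, together with the $O(4^m)$ gates that
  accompany it in (I), takes at most
  \[
    \frac{\kappa16^m}{w'}+3^m(2\kappa4^m+L^3)+8^mL^2+O(4^mL)
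  \]
  slots. We have $w'\le L$, $(3/4)^m\le L^{-2}$ and $2^{-m}\le L^{-5}$. So
  this is $(1+O(1/L))\kappa4^{2m}/w'$, and the lemma follows from (I).
\end{proof}

We now define the sets on which the recursion runs. At each vertex list the
branches of weight zero in a fixed order of nondecreasing size. Let $\theta$
be a positive integer. Let $Q$ be either a whole heavy path with fewer than
$\theta$ vertices, or a subpath of a heavy path with between $\theta$ and
$2\theta$ vertices. The set $P(Q,\theta)$ consists of $Q$ and, for every
$x\in Q$, those of the following sets that have fewer than $\theta$ vertices:
\begin{itemize}
\item the loose branches at $x$;
\item the bundles with hub $x$;
\item the first $\theta$ branches of weight zero at $x$.
\end{itemize}
By \eqref{eq:support}, at most $7\cdot4^\ell$ branches at $x$ have size $\ell$
and positive weight. Therefore
\begin{equation}\label{eq:size}
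  |P(Q,\theta)|\le
  2\theta\Big(1+2\theta^5+\sum_{\ell<\theta^{1/3}}7\ell4^\ell+\theta^2\Big)
  =2^{O(\theta^{1/3})}.
\end{equation}
A \emph{piece} is $T$ itself, a branch, or a set $P(Q,\theta)$. Its \emph{top
path} is the heavy path of its root in the first two cases, and $Q$ in the
third. All pieces are connected.

\begin{lemma}\label{lem:cells}
  Let $P$ be a piece of large size $L$, and let $1\le m\le\log^2L$. Then
  $W\cap P$ is covered by disjoint subsets of $P$, called \emph{cells}, each
  with at least $m$ vertices. Every cell is either a piece $P(Q,m)$ or a
  bundle of order less than $m$.
\end{lemma}

\begin{proof}
  If $P=P(Q_0,\theta)$, then \eqref{eq:size} shows that $\theta$ is large and
  $m=O(\theta^{2/3})$, so $m\le\theta$. In all cases, a \emph{spine} is the
  top path of $P$, or of a branch contained in $P$ with at least $m$ vertices.
  Cut every spine with at least $m$ vertices into subpaths with between $m$
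  and $2m$ vertices. A shorter spine is a whole heavy path, and we leave it
  uncut. The cells are the sets $P(Q,m)$ for the resulting paths $Q$, and the
  bundles in $P$ whose hub is on a spine and whose order $\ell$ satisfies
  $\ell<m\le\ell^3$.

  The cells lie in $P$. They are disjoint, being made of distinct spine
  vertices and distinct branches of size less than $m$ at spine vertices. A
  vertex of $W\cap P$ that is on no spine lies in such a branch, which is
  either loose or part of a bundle contained in $P$. So it is in a cell.

  It remains to see that $|P(Q,m)|\ge m$ when $Q$ is a spine with fewer than
  $m$ vertices. The subtree at the top of $Q$ has at least $m$ vertices. Let
  $x$ be the lowest vertex of $Q$ with $|T_x|\ge m$. Since $Q$ is a heavy
  path, all branches at $x$ and at lower vertices of $Q$ have size less than
  $m$. If $P(Q,m)$ contains them all, then it contains $T_x$. If it omits one
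  of weight zero, then it contains $m$ others. Otherwise it omits a bundle of
  order $\ell<m$ with $\ell^3\ge m$, and then it contains $\ell^2$ loose
  branches of size $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuits}]
  Applying the $O(4^q)$ gates given by (I) one at a time shows that a piece
  of positive weight and size $L$ is $(O(L^2),q)$-fast for all $q$. In
  particular we may assume that $N$ is large. For a piece $P$ of positive
  weight, let $\kappa(P)$ be the least $\kappa\ge1$ such that $P$ is
  $(\kappa,q)$-fast for all $q\ge2\log^2|P|$.

  Let $P$ be such a piece, of large size $L$. Put $L'=2^{(\log L)^{3/4}}$, and
  let $\kappa'\ge1$ be an upper bound on $\kappa(P')$ for all pieces $P'$ of
  positive weight and size at most $L'$. Put $m_i=3^{i-1}\ceil{5\log L}$. We
  claim that for every $r\ge2$ with $m_r\le\log^2L$,
  \begin{equation}\label{eq:step}
    P\text{ is }\big((1+O(1/r))\kappa',q\big)\text{-fast for all }q\ge2m_r.
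  \end{equation}

  Call a bundle \emph{bad for $m$} if its order $\ell$ satisfies
  $m/3<\ell<m$. A bundle is bad for at most one of $m_1,\dots,m_r$, and in
  that case $\log L<\ell<\log^2L$. If two distinct bundles intersect, then one
  lies inside a branch of the other, and so one order is at least the cube of
  the other. Hence all the bundles that are bad for some $m_i$ are disjoint.
  We can thus choose $m\in\{m_1,\dots,m_r\}$ such that the bundles bad for $m$
  contain at most $w(P)/r$ vertices of $W\cap P$.

  Apply Lemma~\ref{lem:cells} with this $m$, and discard the bundles that are
  bad for $m$ and the cells of weight zero. There are two kinds of remaining
  cells.
  \begin{enumerate}
  \item {\bf A piece $C=P(Q,m)$:} By \eqref{eq:size} we have
    $\log|C|=O(m^{1/3})$. So $|C|\le L'$ and $2\log^2|C|\le m$, and $C$ is
    $(\kappa',m)$-fast.
  \item {\bf A bundle of order $\ell$:} Here $3\ell\le m\le\ell^3$. Thus $\ell$
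    is large, and $2\log^2\ell\le\ell\le L'$, so the branches are
    $(\kappa',\ell)$-fast. By Lemma~\ref{lem:bundle} the bundle is
    $((1+O(m^{-2/3}))\kappa',m)$-fast.
  \end{enumerate}
  All cells have at most $\max(L',m^3)\le\sqrt L$ vertices. Since
  $r=O(\log\log L)$, both $m^{-2/3}$ and $L^{-1/3}$ are $O(1/r)$. So
  Lemma~\ref{lem:merge} with $\varepsilon=1/r$ gives \eqref{eq:step}.

  Taking $r$ as large as possible, we get
  $\kappa(P)\le(1+O(1/\log\log L))\kappa'$. We iterate this until the size is
  bounded. Since $\log\log L'=\frac34\log\log L$, the error terms form a
  geometric progression whose largest term is $O(1)$. Therefore
  $\kappa(P)=O(1)$ for all pieces of positive weight.

  Finally, apply \eqref{eq:step} to $P=T$ with $r=2$. It shows that $T$ is
  $(O(1),q)$-fast for all $q\ge6\ceil{5\log N}$, and hence for all
  $q\ge31\log N$. Lemma~\ref{lem:schedule} turns the schedule into the
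  required circuit.
\end{proof}

\section{Calculation of $\SP(G,S)$ for Bounded Degree}\label{sec:bounded}

In this section the number of ancillas is arbitrary. Fix a vertex $o\in S$,
and let $V_r$ be the set of vertices within distance $r$ of $o$.

\begin{thm}\label{thm:bounded}
  Let $G$ be a connected graph with maximal degree $\Delta$, and let $R$ be
  the least integer $r\ge n$ such that $S\subseteq V_r$ and $r|V_r|\ge2^n$.
  Then
  \[
    \Omega(R)\le\SP(G,S)\le O(\Delta R).
  \]
\end{thm}

We use two known results. The first is that on a path with $L\ge b$ vertices
every $b$-qubit state can be prepared in depth $O(2^{b/2}+2^b/L)$ \cite{YAZ}.
The second is from the proof of Theorem~2.1 of Angel and Shinkar~\cite{AS}.
The vertices of a tree of maximal degree $\Delta$ can be ordered so that
consecutive vertices are at distance at most $3$ (as was shown by
Sekanina~\cite{Sek}), and each vertex lies on $O(\Delta)$ of the paths
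joining consecutive vertices. By coloring these paths, any layer of gates on
consecutive vertices is performed on the tree in depth $O(\Delta)$. We call
this order the \emph{line}. Recall also that any permutation of $L$
consecutive qubits of the line takes $L$ such layers, by odd-even sorting.

\begin{proof}
  For the lower bound we use light cones, as in \cite{YAZ}. Let
  $D=\SP(G,S)$. Any two qubits of $S$ can be entangled, so
  $S\subseteq V_{2D}$. The output depends only on the gates in the backward
  light cone of $S$. There are at most $\min(n2^D,D|V_{3D}|)$ of them, and by
  Sard's theorem at least $2^n/16$ are needed. Hence $D=\Omega(n)$ and
  $R\le\max(n,16D)=O(D)$.

  \medskip
  For the upper bound let $T$ be a breadth-first tree of $V_R$ from $o$, and
  let $L=|V_R|$, so that $2^n/L\le R$. If $L\le100n$, then we prepare the
  state on the line of $T$ and permute it to $S$. Since
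  $2^{n/2}\le n+2^n/n=O(R)$, this takes depth $O(\Delta R)$.

  Assume that $L>100n$. Form the line of $T$, first setting a leaf aside if
  $L$ is odd, and split it into consecutive pairs, called \emph{sites}. In
  each site one qubit is a \emph{wire} and the other holds \emph{data}. Cut the
  sequence of data qubits into segments of $10n$ qubits, ignoring a remainder.
  The segments can simulate paths, all in parallel, with overhead $O(\Delta)$.
  One segment is the \emph{source}, and its first $n$ qubits form a register
  $Y$. Of the others we use $J=2^{n-b}$, where $b\ge1$ is as small as
  possible, and index them by $j\in\{0,1\}^{n-b}$. Then
  $2^b=O(1+n2^n/L)=O(nR)$. Segment $j$ starts with an $n$-qubit register
  $Y_j$. It also contains an $n$-qubit register $Z_j$, a flag qubit, and
  scratch qubits.

  We first implement the map $\Gamma$ that moves a string $y$ out of $Y$ and
  into all the registers $Y_j$, when these and the wires are zero. Call two
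  sites adjacent if an edge of $T$ joins them. Take a breadth-first tree of
  sites from the first site of the source, and keep only the paths to the
  first sites of the $J$ segments. Its wires form a tree of height at most
  $2R$. Attach $Y$ as a path leading into the root, and each $Y_j$ as a path
  leading out of the wire of its first site. A bit advances one level in this
  tree when it is copied to all children by CNOT gates, and is then erased by
  a CNOT from one child. We start the bits of $Y$ two steps apart, and stop
  each copy at its place in $Y_j$. This takes $O(n+R)=O(R)$ steps.

  Each step has depth $O(\Delta)$. Indeed, a gate between the wires of
  adjacent sites becomes a gate on an edge of $T$ after swapping, if
  necessary, the two qubits within each site. In one step no site is both a
  parent and a child. So there are four classes of gates, according to the
  swaps needed, and each class splits into $\Delta$ matchings of $T$. All other
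  gates join qubits at bounded distance on the line. Hence $\Gamma$ has depth
  $O(\Delta R)$.

  Write the target state as $\sum_j\alpha_j\ket j\ket{\psi_j}$, where the
  $\psi_j$ are unit vectors on $b$ qubits. We prepare it in four stages, each
  of depth $O(\Delta R)$. The use of a unary address follows \cite{STY,ZLY}.
  \begin{enumerate}
  \item Place a single $1$ at the root wire and send it down the tree,
    dividing its amplitude among the children by two-qubit rotations. A level
    costs $O(\Delta)$ as above. We choose the rotations so that the $1$ reaches
    segment $j$ with amplitude $\alpha_j$, and there move it to the flag.
  \item In every segment in parallel, put $\ket j\ket{\psi_j}$ in $Z_j$ if the
    flag is $1$. For this, consider the state
    $\phi=(\ket{1,0}\ket{0^b}-\ket{1,1}\ket{\psi_j})/\sqrt2$ on the flag, a
    scratch qubit, and the last $b$ qubits of $Z_j$. With the rest of $Z_j$
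    as ancillas, it is prepared on a path by a circuit $C$ of depth
    $O(n+2^b/n)=O(R)$. The reflection in $\ket{0^{n+2}}$ takes depth $O(n)$ on
    a path, using other scratch qubits. Its conjugate by $C$ is the reflection
    in $\phi$, which fixes the all-zero state and maps $\ket{1,0}\ket{0^b}$ to
    $\ket{1,1}\ket{\psi_j}$. Apply it, and then, controlled on the flag, clear
    the scratch qubit and write $j$.
  \item Add all the $Z_j$ to $Y$, bitwise modulo $2$. To do so, note that
    applying $\Gamma$, adding each $Y_j$ to $Z_j$, and applying $\Gamma^{-1}$
    adds $Y$ to every $Z_j$. Conjugating by Hadamard gates on $Y$ and all the
    $Z_j$ reverses these CNOT gates. Now in each term of the superposition $Y$
    equals the register $Z_j$ of the flagged segment, and begins with $j$.
  \item Apply $\Gamma$. In each segment, if $Y_j$ begins with $j$, flip the
    flag and add $Y_j$ to $Z_j$. This takes depth $O(n)$ on a path. Apply
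    $\Gamma^{-1}$.
  \end{enumerate}
  Now $Y$ holds the target state, and all other qubits are zero.

  It remains to move $Y$ to $S$. Root $T$ at a qubit of $Y$, place tokens on
  $S$, and number them by nondecreasing depth. Let token $i$ start at time
  $2i$, and climb one edge per step until it reaches the root or its parent is
  occupied. The depths of moving tokens differ by at least $2$, so the swaps
  are disjoint, and a token is only blocked by one that has stopped. After
  $O(R)$ steps the tokens occupy a connected set containing the root. This
  set and $Y$ lie in a common subtree with $O(n)$ vertices. Using the line of
  that subtree, move the qubits of $Y$ to the positions of the corresponding
  tokens in depth $O(\Delta n)$. Running the climb backwards brings them
  to~$S$.
\end{proof}

\begin{corollary}
  Let $G$ be a complete binary tree, or an expander of bounded degree, with
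  any number $N\ge n$ of vertices. If $S$ is connected, or merely has diameter
  $O(n)$ in $G$, then $\SP(G,S)=\Theta(n+2^n/N)$, with constants depending on
  the degree and the expansion.
\end{corollary}

\begin{proof}
  In both cases $|V_r|\ge\min(N/2,c^r)$ for a constant $c>1$, and so
  $R=\Theta(n+2^n/N)$.
\end{proof}

We have not optimized the constant $64$ in Theorem~\ref{thm:main}. For states
it cannot be replaced by a constant below $2$, since the path has $\rho=N$
and $R=\Omega(2^{n/2})$. For $N>2^{n/64}$ our results do not determine
$\US(G,S)$, nor do they determine $\SP(G,S)$ when the degrees are unbounded.

\end{document}
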